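\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\dagger\dagger}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Perfect simple-injective rings are self-injective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every left perfect, right simple-injective ring is semiprimary and right self-injective. This answers a question of Nicholson and Yousif. The main step is that, for a semiperfect right simple-injective ring $R$ with essential right socle and radical $J$, each $R/J^n$ has finite length as a bimodule. We also show that Faith's conjecture is equivalent to its special case $J^3=0$.
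\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a ring with Jacobson radical $J$. Following Harada \cite{har}, the ring $R$ is called \emph{right simple-injective} if each homomorphism from a right ideal to $R$ with simple image is left multiplication by an element of $R$. Without the restriction on the image, this is Baer's criterion for $R$ to be right self-injective. By a theorem of Baba and Oshiro \cite{bo}, the two conditions agree when $R$ is semiprimary, that is, when $R/J$ is semisimple and $J$ is nilpotent.

Here we consider the same problem for left perfect rings. Nicholson and Yousif asked whether a left perfect, right simple-injective ring must be right self-injective; see \cite{ny2}. In \cite{ny1} they proved that such a ring is quasi-Frobenius if it is also left simple-injective, which extends a theorem of Osofsky \cite{os}, or if its second socle is countably generated as a left module. The argument for semiprimary rings is an induction on the Loewy length. It does not carry over, and in fact a simple-injective \emph{module} over a perfect ring need not be injective.

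We prove that the answer is nevertheless positive, with no additional hypothesis.

\begin{theorem}\label{Main1}
Let $R$ be a left perfect, right simple-injective ring. Then:
\begin{itemize}
\item[(a)] $R$ is semiprimary, and has finite length as an $R$-bimodule;
\item[(b)] $R$ is right self-injective.
\end{itemize}
Both conclusions also hold for a right perfect, right simple-injective ring with essential right socle.
\end{theorem}

The question arose in connection with Faith's conjecture, which predicts that a semiprimary right self-injective ring is quasi-Frobenius. Criteria for this were given in \cite{ch,hs,law}, the local case with $J^3=0$ was analysed by Ara, Nicholson and Yousif \cite{any}, and recent work includes \cite{gspk,pd}. We do not settle Faith's conjecture. Theorem \ref{Main1} shows that it is equivalent to the apparently stronger statement for left perfect, right simple-injective rings.

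Most of the work goes into a chain condition that does not need perfectness. It applies in particular to \emph{right PF-rings}, that is, to semiperfect right self-injective rings with essential right socle.

\begin{theorem}\label{Main2}
Let $R$ be a semiperfect right simple-injective ring with essential right socle.
\begin{itemize}
\item[(a)] For each $n$, the $R$-bimodule $R/J^n$ has finite length.
\item[(b)] Assume that some $R/J^n$ is not artinian on both sides. Then there is a right self-injective ring $R'$, not quasi-Frobenius, whose radical $J'$ satisfies $J'^3=0$ and $R'/J'\cong R/J$. Furthermore, some simple factor $M_s(D)$ of $R/J$ has $|D|=|D|^{\aleph_0}$.
\end{itemize}
\end{theorem}

Thus Faith's conjecture need only be decided for rings with radical cube zero.

The use of cardinalities of dual modules in this subject goes back to Osofsky \cite{os}; see also \cite{any}. With injectivity on one side only, the usual count does not bound the length of $J/J^2$ as a left or right module. We apply it to chains of subbimodules instead. An infinite chain of this kind makes one of the first two duals large as a \emph{right} module, and then the iterated duals grow too fast to fit into $R/J^2$.

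Section 1 contains notation and known facts, and Section 2 treats duals of bimodules over a semisimple ring. Theorem \ref{Main2} is proved in Section 3 and Theorem \ref{Main1} in Section 4. The examples in Section 5 show that the hypotheses are needed.

\section{Background and notation}

Rings have an identity, and ideals are two-sided unless a side is named. For a subset $X$ of $R$ we write $l(X)=\{c\in R\mid cX=0\}$ and $ll(X)=l(l(X))$. If $X$ is an ideal, then so is $l(X)$. We put $J^0=R$, $\Delta=R/J$ and $S=\soc(R_R)$. When $\Delta$ is semisimple, we have $S=l(J)$. A ring is \emph{quasi-Frobenius} if it is right self-injective and right artinian.

The ring $R$ is \emph{left perfect} if $\Delta$ is semisimple and, for each sequence $a_1,a_2,\dots$ in $J$, we have $a_1a_2\cdots a_n=0$ for some $n$. Right perfect rings are defined using the products $a_n\cdots a_2a_1$. We need the following part of Bass's theorem, see \cite[Section 28]{af}.

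\begin{proposition}\label{prop:bass}
Let $R$ be left perfect. Then $R$ is semiperfect, every right $R$-module has essential socle, and $JM\neq M$ for every nonzero left $R$-module $M$.
\end{proposition}

For brevity, we call $R$ \emph{admissible} if it is semiperfect and right simple-injective, and $S$ is essential in $R_R$. By Proposition \ref{prop:bass} and its right-handed version, all rings in Theorem \ref{Main1} are admissible. The next facts are known, see \cite{ny1,ny2}; we include the short proof.

\begin{proposition}\label{prop:socle}
Let $R$ be admissible.
\begin{itemize}
\item[(a)] The module $S_R$ has finite length and contains a copy of each simple right $R$-module.
\item[(b)] Each homomorphism from a right ideal to $S$ is left multiplication by an element of $R$.
\item[(c)] We have $JS=0$, and left multiplication induces an isomorphism $\Delta\cong\End(S_R)$.
\end{itemize}
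\end{proposition}

\begin{proof}
(a) Let $e$ be a primitive idempotent. Then $eRe$ is local and $\soc(eR)\neq0$. Suppose that $K$ and $K'$ are distinct simple submodules of $eR$. The projection $K\oplus K'\to K$ is left multiplication by some $c$, which we may take in $eRe$. Now $cK'=0=(e-c)K$, although one of $c$ and $e-c$ is a unit of $eRe$. Hence $\soc(eR)$ is simple, and $S_R$ has finite length.

Let $e'$ be a primitive idempotent with $\soc(eR)\cong\soc(e'R)$. An isomorphism and its inverse are given by elements $c\in e'Re$ and $c'\in eRe'$. As $e-c'c$ annihilates $\soc(eR)$, the element $c'c$ is a unit of $eRe$. So $eR$ is isomorphic to a direct summand of $e'R$, and thus $eR\cong e'R$. The modules $eR$ and the simple right modules have the same finite number of isomorphism classes, so each simple module occurs in $S$.

(b) Write $S$ as a finite direct sum of simple modules, and apply simple-injectivity to each nonzero component of the homomorphism.

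(c) By (b), the ring homomorphism $R\to\End(S_R)$ is surjective. Its target is semisimple, so its kernel contains $J$. If the kernel were larger, it would contain a primitive idempotent $e$, because idempotents lift modulo $J$. This contradicts $eS=\soc(eR)\neq0$.
\end{proof}

We also use the following case of the Erd\H{o}s--Kaplansky theorem, see \cite[Chapter IX, Section 5]{jac}.

\begin{lemma}\label{lem:ek}
For any division ring $D$, the right vector space $D^{\N}$ has dimension $|D|^{\aleph_0}$.
\end{lemma}

\section{Preliminaries}\label{sec:pre}

In this section $R$ is admissible, and a bimodule is a $\Delta$-bimodule. Its \emph{length} always means its length as a bimodule. For a right $\Delta$-module or a bimodule $W$, we let $\lambda(W)$ be the cardinal number of summands in a decomposition of $W_\Delta$ into simple right modules.

By Proposition \ref{prop:socle}, the socle $S$ is a bimodule. For any bimodule $W$ we define
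\[
W^\dagger=\Hom_\Delta(W_\Delta,S_\Delta),\qquad (afb)(w)=af(bw).
\]
Note that $W^\dd$ is obtained by dualizing the right module structure twice, so there is no evaluation map from $W$ to $W^\dd$. The contravariant functor $(-)^\dagger$ is exact, since $\Delta$ is semisimple. By Proposition \ref{prop:socle}(a), it sends nonzero bimodules to nonzero bimodules.

Write $\Delta=\prod_i M_{s_i}(D_i)$ with division rings $D_i$. For an infinite cardinal $\kappa$, let $\eps_\kappa\in\Delta$ be the sum of the identities of those factors for which $\max\{|D_i|,\aleph_0\}=\kappa$. We say that a bimodule $U$ has \emph{type} $(\kappa,\rho)$ if $U=\eps_\kappa U\eps_\rho$. In that case
\begin{equation}\label{eq:card}
|U|\leq\max\{\rho,\lambda(U)\}.
\end{equation}
Each bimodule $W$ is the direct sum of the bimodules $\eps_\kappa W\eps_\rho$, of which only finitely many are nonzero.

\begin{lemma}\label{lem:type}
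If $U$ has type $(\kappa,\rho)$, then $U^\dagger$ has type $(\rho,\kappa)$.
\end{lemma}

\begin{proof}
The simple factors of $\End(S_\Delta)$ correspond to the isotypic components of $S_\Delta$, and the factor for the $i$-th component is a matrix ring over $D_i$. Hence the isomorphism $\Delta\cong\End(S_\Delta)$ takes $\eps_\rho$ to right multiplication by $\eps_\rho$. That is, $\eps_\rho s=s\eps_\rho$ for all $s\in S$. For $f\in U^\dagger$ and $u\in U$ we obtain
\[
(\eps_\rho f\eps_\kappa)(u)=\eps_\rho f(\eps_\kappa u)=f(\eps_\kappa u\eps_\rho)=f(u).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:growth}
Let $U$ be a nonzero bimodule of type $(\kappa,\rho)$.
\begin{itemize}
\item[(a)] If $\kappa>\rho$, then $\lambda(U)\geq\kappa$.
\item[(b)] If $\lambda(U)$ is infinite, then $|U^\dagger|\geq\rho^{\lambda(U)}$.
\item[(c)] If $\lambda(U)\geq\max\{\kappa,\rho\}$, then $\lambda(U^\dagger)>\lambda(U)$.
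\end{itemize}
\end{lemma}

\begin{proof}
(a) Here $\kappa$ is uncountable, so each nonzero left $\Delta\eps_\kappa$-module has at least $\kappa$ elements. Now use (\ref{eq:card}).

(b) The set $U^\dagger$ is a product of $\lambda(U)$ factors $\Hom_\Delta(L,S)$, where each $L$ is a simple right $\Delta\eps_\rho$-module. Each factor is a nonzero vector space over $\End(L)$. It therefore has at least two elements, and at least $\rho$ elements if $\rho$ is uncountable. The claim follows, since $2^{\lambda(U)}=\aleph_0^{\lambda(U)}$.

(c) By (b), Lemma \ref{lem:type} and (\ref{eq:card}), we have
\[
\kappa\leq\lambda(U)<2^{\lambda(U)}\leq|U^\dagger|\leq\max\{\kappa,\lambda(U^\dagger)\}.\qedhere
\]
\end{proof}

The product decomposition used in (b) need not respect the right action on $U^\dagger$. A chain of subbimodules gives one that does.

\begin{lemma}\label{lem:chain}
Let $U$ be a bimodule of type $(\kappa,\rho)$ with an infinite strictly ascending chain of subbimodules. Then $\lambda(U^\dagger)\geq\max\{\kappa,\rho\}$.
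\end{lemma}

\begin{proof}
If $\rho>\kappa$, apply Lemma \ref{lem:growth}(a) to $U^\dagger$. It remains to prove that $\lambda(U^\dagger)\geq\kappa$.

Let $0=X_0\subsetneq X_1\subsetneq\cdots$ be subbimodules of $U$, with union $X$. Then $X^\dagger$ is a quotient of $U^\dagger$, and $X^\dagger\cong\varprojlim X_m^\dagger$ as bimodules. Put $K_m=(X_{m+1}/X_m)^\dagger$, which is nonzero. The exact sequences of bimodules
\[
0\to K_m\to X_{m+1}^\dagger\to X_m^\dagger\to0
\]
split as sequences of right $\Delta$-modules. A choice of splittings gives an isomorphism of right $\Delta\eps_\kappa$-modules
\[
X^\dagger\cong\prod_{m\geq0}K_m.
\]
Some simple right module $L$ embeds in infinitely many $K_m$, so $L^{\N}$ embeds in $X^\dagger$. Let $M_s(D)$ be the factor of $\Delta\eps_\kappa$ to which $L$ belongs. Under the Morita equivalence between $M_s(D)$ and $D$, the module $L^{\N}$ corresponds to $D^{\N}$. Lemma \ref{lem:ek} now gives
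\[
\lambda(U^\dagger)\geq\lambda(L^{\N})=|D|^{\aleph_0}\geq\kappa.\qedhere
\]
\end{proof}

For bimodules $W'$ and $W$, we write $W'\preceq W$ if $W'$ has a finite filtration by subbimodules whose factors are isomorphic to subquotients of $W$. This relation is preserved by the exact functors $(-)^\dagger$ and $\eps_\kappa(-)\eps_\rho$. If $W'\preceq W$ and $\lambda(W)$ is infinite, then $\lambda(W')\leq\lambda(W)$.

\begin{proposition}\label{prop:finite}
Let $W$ be a bimodule with $W^\dd\preceq W$.
\begin{itemize}
\item[(a)] The bimodule $W$ has finite length.
\item[(b)] If $\lambda(W)$ is infinite, then $|D_i|=|D_i|^{\aleph_0}$ for some $i$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:type}, we have $(\eps_\kappa W\eps_\rho)^\dd\cong\eps_\kappa W^\dd\eps_\rho\preceq\eps_\kappa W\eps_\rho$. So we may assume that $W$ is nonzero and of type $(\kappa,\rho)$. Put $\mu=\max\{\kappa,\rho\}$, $W_0=W$ and $W_{n+1}=W_n^\dagger$. Each $W_n$ is nonzero, has type $(\kappa,\rho)$ or $(\rho,\kappa)$, and satisfies $W_{n+2}\preceq W_n$.

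If $\lambda(W_n)\geq\mu$, then two applications of Lemma \ref{lem:growth}(c) give $\lambda(W_{n+2})>\lambda(W_n)$, which contradicts $W_{n+2}\preceq W_n$. Hence
\begin{equation}\label{eq:small}
\lambda(W_n)<\mu\quad\text{for all }n\geq0.
\end{equation}

By (\ref{eq:small}) and Lemma \ref{lem:chain}, both $W$ and $W^\dagger$ satisfy the ascending chain condition on subbimodules. A strictly descending chain $(X_m)$ in $W$ gives a strictly ascending chain $((W/X_m)^\dagger)$ in $W^\dagger$. So $W$ satisfies the descending chain condition as well, and (a) follows.

By (\ref{eq:small}) and Lemma \ref{lem:growth}(a), applied to $W_0$ and $W_1$, we have $\kappa=\rho$. If $\lambda(W)$ is infinite, then Lemma \ref{lem:growth}(b), (\ref{eq:card}) and (\ref{eq:small}) give $\kappa^{\aleph_0}\leq|W_1|\leq\kappa$. In particular $\kappa$ is uncountable, so $\kappa=|D_i|$ for some $i$. This proves (b).
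\end{proof}

\section{The case of an essential socle}

We continue to assume that $R$ is admissible, and put $G_n=J^n/J^{n+1}$. Two lemmas locate the duals of these bimodules inside $R$.

\begin{lemma}\label{lem:ann}
Let $I'\subseteq I$ be ideals with $JI+IJ\subseteq I'$. Then there are isomorphisms of $R$-bimodules
\[
l(I')/l(I)\cong(I/I')^\dagger\qquad\text{and}\qquad ll(I)/ll(I')\cong(I/I')^\dd.
\]
\end{lemma}

\begin{proof}
For $c\in l(I')$ we have $cIJ=0$, so $cI\subseteq l(J)=S$. Thus $c$ defines an element $x+I'\mapsto cx$ of $(I/I')^\dagger$. The resulting map $l(I')\to(I/I')^\dagger$ is a homomorphism of $R$-bimodules with kernel $l(I)$. It is surjective by Proposition \ref{prop:socle}(b). This gives the first isomorphism.

In particular, $l(I')/l(I)$ is annihilated by $J$ on both sides. We may therefore apply the first isomorphism to the ideals $l(I)\subseteq l(I')$, which gives the second.
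\end{proof}

\begin{lemma}\label{lem:double}
Let $n\geq1$ and $W=G_0\oplus\cdots\oplus G_{n-1}$. Then $J^n\subseteq ll(J^n)$ and $W^\dd\preceq W$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ann}, we have $J\,l(J^{i+1})\subseteq l(J^i)$ for all $i\geq0$. Since $l(J^0)=0$, it follows that $J^n\,l(J^n)=0$. This is the first claim.

For $i<n$ we have $G_i^\dd\cong ll(J^i)/ll(J^{i+1})$ and $J^n\subseteq J^{i+1}\subseteq ll(J^{i+1})$. So the images of the ideals $ll(J^i)\cap J^m$, for $0\leq m\leq n$, form a finite filtration of $G_i^\dd$ ending in zero. Its $m$-th factor is a quotient of
\[
(ll(J^i)\cap J^m)/(ll(J^i)\cap J^{m+1}),
\]
which embeds in $G_m$. Hence $G_i^\dd\preceq W$ for each $i<n$, and so $W^\dd\preceq W$.
\end{proof}

The next result contains Theorem \ref{Main2}(a).

\begin{theorem}\label{thm:length}
Let $R$ be admissible and $n\geq1$. Then $R/J^n$ has finite length as an $R$-bimodule, and $ll(J^n)=J^n$.
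\end{theorem}

\begin{proof}
Let $W$ be as in Lemma \ref{lem:double}. By Proposition \ref{prop:finite}(a), it has finite length $d$, and $d$ is also the length of $R/J^n$. Since $(-)^\dagger$ is exact and annihilates no nonzero bimodule, $W^\dd$ has length at least $d$. The chain
\[
R=ll(J^0)\supseteq ll(J)\supseteq\cdots\supseteq ll(J^n)
\]
has the factors $G_0^\dd,\dots,G_{n-1}^\dd$. So $R/ll(J^n)$ has length at least $d$. As it is a quotient of $R/J^n$, we get $ll(J^n)=J^n$.
\end{proof}

The ring constructed below is the analogue, over a semisimple ring, of the local rings studied in \cite{any}.

\begin{proof}[Proof of Theorem \ref{Main2}(b)]
Let $V=G_1$. By Lemma \ref{lem:ann} and Theorem \ref{thm:length}, we have $V^\dd\cong ll(J)/ll(J^2)=V$. Hence, for $W=V\oplus V^\dagger$, there is an isomorphism of bimodules $\theta\colon W\to W^\dagger$.

We claim that $\lambda(W)$ is infinite. Otherwise $V$ and $V^\dagger$ are finitely generated on the right. By Proposition \ref{prop:socle}(a), the right module $V^\dagger$ is then a direct summand of some finite direct sum $S^m$. So the left module $V\cong V^\dd$ is a direct summand of $\Hom_\Delta(S^m,S)\cong\Delta^m$. Thus $V$ is finitely generated on both sides, and so is each $G_n$, being a quotient of the $n$-th tensor power of $V$ over $\Delta$. Then every $R/J^n$ is artinian on both sides, contrary to the assumption. This proves the claim, and the statement on cardinalities follows from Proposition \ref{prop:finite}(b).

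Now consider the graded ring
\[
R'=\Delta\oplus W\oplus S,
\]
with the summands in degrees $0$, $1$ and $2$. Multiplication by $\Delta$ is given by the bimodule structures, we put $ww'=\theta(w)(w')$ for $w,w'\in W$, and products of degree greater than $2$ are zero. This is associative because $\theta$ is a homomorphism of bimodules. The radical is $J'=W\oplus S$, so $J'^3=0$ and $R'/J'\cong\Delta$.

Let $\pi\colon R'\to S$ be the projection. The map
\[
R'\to\Hom_\Delta(R'_\Delta,S_\Delta),\qquad a\mapsto(x\mapsto\pi(ax)),
\]
is a homomorphism of right $R'$-modules. It is the direct sum of the three bijections $\Delta\to\End(S_\Delta)$, $\theta\colon W\to W^\dagger$ and $S\to\Hom_\Delta(\Delta,S)$. Its target is an injective $R'$-module, since $S_\Delta$ is injective. So $R'$ is right self-injective. It is not right artinian, because $\lambda(W)$ is infinite.
\end{proof}

\section{The perfect case}

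It remains to pass from the chain condition on each $R/J^n$ to the nilpotency of $J$. When $J/J^2$ is finitely generated, this is Osofsky's application of K\"onig's lemma \cite{os}. In our situation the tree of nonzero products may branch infinitely, and the ascending chain condition on ideals takes the place of finite branching.

\begin{lemma}\label{lem:nilp}
Let $R$ be a left or right perfect ring such that each $R/J^n$ satisfies the ascending chain condition on ideals. Then $J$ is nilpotent.
\end{lemma}

\begin{proof}
By symmetry, we may assume that $R$ is left perfect. Suppose that $J$ is not nilpotent. By Proposition \ref{prop:bass}, applied to the left module $J^n$, each $G_n=J^n/J^{n+1}$ is nonzero. We work in the graded ring $\bigoplus_{n\geq0}G_n$, in which $G_nG_m=G_{n+m}$.

For fixed $n$, the sets
\[
N_{n,m}=\{x\in G_n\mid xG_m=0\},\qquad m\geq0,
\]
form an ascending chain of subbimodules of $G_n$. By assumption, their union $N_n$ equals $N_{n,m(n)}$ for some integer $m(n)$.

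Let $x\in G_n\setminus N_n$. If $xG_1$ were contained in $N_{n+1}$, we would have
\[
xG_{1+m(n+1)}=xG_1G_{m(n+1)}=0,
\]
and so $x\in N_n$. Hence $xy\notin N_{n+1}$ for some $y\in G_1$.

The identity of $G_0$ is not in $N_0$, since all $G_m$ are nonzero. Starting from it, we find inductively $a_1,a_2,\dots$ in $J$ such that the class of $a_1\cdots a_n$ in $G_n$ lies outside $N_n$ for every $n$. All these products are nonzero, which is impossible in a left perfect ring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
In both cases of the theorem, $R$ is admissible. By Theorem \ref{thm:length} and Lemma \ref{lem:nilp}, we have $J^n=0$ for some $n$, and $R=R/J^n$ has finite length as a bimodule. This proves (a).

Part (b) now follows from the theorem of Baba and Oshiro \cite{bo}, whose proof in this case is as follows. Let $T$ be a right ideal and $f\colon T\to R$ a homomorphism with $f(TJ^m)=0$, where $m\geq1$. Then $f(TJ^{m-1})\subseteq l(J)=S$. By Proposition \ref{prop:socle}(b), there is $c\in R$ such that the map $t\mapsto f(t)-ct$ vanishes on $TJ^{m-1}$. Every $f$ vanishes on $TJ^n=0$, so after $n$ such steps we see that $f$ is a left multiplication. By Baer's criterion, $R$ is right self-injective.
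\end{proof}

We end this section with the consequences for Faith's conjecture.

\begin{corollary}\label{cor:faith}
Each of the following statements is equivalent to Faith's conjecture.
\begin{itemize}
\item[(a)] Every semiprimary right self-injective ring with $J^3=0$ is quasi-Frobenius.
\item[(b)] For every right PF-ring $R$ and every $n$, the ring $R/J^n$ is artinian on both sides.
\item[(c)] Every left perfect, right simple-injective ring is quasi-Frobenius.
\end{itemize}
\end{corollary}

\begin{proof}
Statement (c) implies the conjecture, which implies (a). By Theorem \ref{Main2}(b), (a) implies (b). Assume (b), and let $R$ be as in (c). By Theorem \ref{Main1}, it is a right PF-ring with $J^n=0$ for some $n$. So $R$ is artinian, and hence quasi-Frobenius.
\end{proof}

\section{Examples}

In all three examples, $k$ is a field.

\subsection{First example}

The condition on the socle cannot be omitted from the right perfect case of Theorem \ref{Main1}. We use the standard example of a ring that is perfect on one side only. Let $R=k1\oplus J$, where $J$ is spanned by the matrix units $e_{ij}$ with $1\leq i<j$.

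Left multiplication by an element of $J$ either annihilates a given nonzero element of $J$ or lowers the index of its last nonzero row. So $R$ is local and right perfect. If the $j$-th column of $x\in R$ is nonzero, then $xe_{j,j+1}\neq0$. Hence $S=l(J)=0$, and $R$ is trivially right simple-injective. The module $R_R$ is indecomposable and contains $e_{12}R\oplus e_{23}R$, so it is not injective. Clearly $J$ is not nilpotent.

\subsection{Second example}

Call a module $M$ \emph{simple-injective} if each homomorphism with simple image from a right ideal to $M$ extends to $R$. We show that such a module need not be injective, even over a commutative perfect ring. Let
\[
R=k[x_1,x_2,\dots]/(x_ix_j,\ x_i^{i+1}\mid i\neq j).
\]
This ring is local, and each element of $J$ is annihilated by a power of $J$. So $R$ is perfect. The module $E=\Hom_k(R,k)$ has essential socle $k\eta$, where $\eta\colon R\to k$ is the residue map.

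Let $M$ consist of those $\varphi\in E$ for which the number of exponents $m$ with $\varphi(x_i^m)\neq0$ is bounded independently of $i$. This is a proper submodule of $E$ containing $\eta$. Hence it is essential in $E$, and it is not injective.

Let $T\subseteq J$ be an ideal, and let $f\colon T\to M$ have simple image. Then $f(t)=g(t)\eta$ for a linear form $g$ on $T$ that vanishes on $TJ$. Let $m_i$ be the least $m$ such that $x_i^m$ occurs in an element of $T$, with $m_i=i+1$ if there is none. Put $T'=\bigoplus_i x_i^{m_i}R$, so that $T\subseteq T'$. If $x_i^{m_i}$ occurs in $t\in T$, then $tx_i$ generates $x_i^{m_i+1}R$. Hence $T'J=TJ$.

Extend $g$ to a linear form on $T'$, and then to a linear form $\varphi$ on $R$ that vanishes on all monomials outside $T'$. Among the powers of $x_i$, only $x_i^{m_i}$ can have nonzero value, so $\varphi\in M$. We have $\varphi t=f(t)$ for all $t\in T$. Therefore $M$ is simple-injective.

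\subsection{Third example}

In Theorem \ref{Main1} it is not enough to assume that $R$ is admissible and $J$ is nil. Let $R$ be the commutative $k$-algebra with basis $t^q$, for rational $q$ with $0\leq q\leq1$, where $t^qt^{q'}=t^{q+q'}$ if $q+q'\leq1$ and $t^qt^{q'}=0$ otherwise. Then $R$ is local with nil radical, and each nonzero element is a unit times some $t^q$. The socle is $kt^1$, and it is essential.

If an ideal $T$ has a simple quotient, then $TJ\neq T$, which forces $T=t^qR$ for some $q$. A homomorphism $T\to R$ with simple image sends $t^q$ to $\alpha t^1$ for some $\alpha\in k$, so it is multiplication by $\alpha t^{1-q}$. Hence $R$ is admissible.

On the other hand, multiplication by the formal sum $\sum_{n\geq1}t^{1-1/n}$ is a well-defined homomorphism $J\to R$, because each element of $J$ annihilates all but finitely many terms. Suppose that it is multiplication by $a\in R$. Evaluating at $t^{1/n}$ shows that $t^{1-1/n}$ has coefficient $1$ in $a$ for every $n$, which is impossible. So $R$ is not self-injective.

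\end{document}
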